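# Quantity Precommitment with More Than Two Firms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two firms that build capacity and then set prices must arrive at the Cournot outcome, even if they can randomize their capacities. We show that this theorem of Kreps and Scheinkman is false for every larger number of firms. For any smooth concave demand, cheap capacity gives rise to other Nash equilibria, and prices need not approach cost as firms multiply. We then show that subgame perfection restores uniqueness, among all mixed strategies, once there are enough firms. With linear demand it does so for three firms at every cost, and for any number of firms when marginal capacity cost is at least one thirteenth of the choke price.

## 1 Introduction

Games in which firms first build capacity and then name prices are the usual justification for the Cournot model. Kreps and Scheinkman (1983) proved that, with two firms, the Cournot outcome is the only equilibrium outcome of such a game. The result allows firms to randomize at both stages, and it does not depend on how they would behave after a deviation. The Cournot model, however, is routinely applied to industries with more than two firms.

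Consider, for example, three cement producers who size their plants without seeing each other's plans. If two of them occasionally build small plants, the third has a reason to build a large one. Most of the time its extra capacity is idle and depresses prices. Could those low prices be what makes the small plants worth building?

The existing extensions to oligopoly (Boccard and Wauthy 2000, 2004; De Francesco 2003) obtain the Cournot outcome but, to our knowledge, their uniqueness arguments treat capacities as deterministic. In that case it is enough to know what the largest firm earns in the pricing game. With random capacities, the earnings of the smaller firms matter as well. These firms can earn more per unit than the largest one (Hirata 2009), and the pricing game has not been solved for general capacities (De Francesco and Salvadori 2023).

This paper has two main results. The first concerns subgame perfect equilibria, with no restriction on randomization or on which pricing equilibrium is played. All of them yield the Cournot outcome if (a) there are sufficiently many firms, (b) demand is linear and capacity is not very cheap, or (c) demand is linear and there are three firms. The proof does not solve the pricing game. It bounds the extra revenue of the small firms by the idle capacity of the largest firm, and compares that bound with the gains from moving toward the Cournot capacity.

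The second result settles the question for Nash equilibria: uniqueness at all capacity costs holds if and only if there are two firms. With three or more, idle capacity can serve as a threat, and it can keep prices away from cost in an arbitrarily large industry.

The first result falls short of a complete answer. We do not determine whether perfection ensures uniqueness in every case outside (a)–(c).

Section 2 sets up the game. Section 3 gives the uniqueness theorem, and Section 4 treats linear demand. Section 5 constructs the non-Cournot equilibria, and Section 6 follows them as the industry grows. Section 7 discusses earlier work. The remaining proofs are in the Appendix.

## 2 Model

There are $n\ge2$ firms. Inverse demand is $P$, and demand is $D$. Play has two stages.

1. Each firm $i$ chooses a capacity $k_i\ge0$ at cost $b(k_i)$. These choices are simultaneous.
2. The firms observe $k=(k_1,\dots,k_n)$ and simultaneously name prices $p_i\in[0,P(0)]$. Production up to capacity is free.

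Rationing is efficient, and tied firms share demand in proportion to capacity. Thus a firm with $k_i>0$ sells
$$
k_i\min\left\{1,\ \frac{\big(D(p_i)-\sum_{j:\,p_j<p_i}k_j\big)^+}{\sum_{j:\,p_j=p_i}k_j}\right\}.
$$
Each firm maximizes expected revenue minus capacity cost. We call the second stage the *pricing game at $k$*. It has a mixed-strategy equilibrium for every $k$ (Dasgupta and Maskin 1986; Maskin 1986).

**Definition 1 (Equilibrium).** A strategy is a distribution over capacities together with a measurable map from capacity profiles to distributions over prices. A *Nash equilibrium* is a profile of mutually optimal strategies. It is *perfect* if it prescribes an equilibrium of the pricing game at every $k$.

### 2.1 Assumptions

**Assumption 1 (A1, Demand).** $P$ is twice continuously differentiable on $[0,1]$, with $P'<0$ and $P''\le0$ there, and $P(Q)=0$ for $Q\ge1$. Demand $D:[0,P(0)]\to[0,1]$ is its inverse.

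**Assumption 2 (A2, Costs).** $b$ is convex and continuously differentiable, with $b(0)=0$ and $0<b'(0)<P(0)$.

Both assumptions hold throughout. Write $\lambda:=|P'(0)|$, $\Lambda:=|P'(1)|$ and $\gamma:=\max|P''|$. Then $P$ is $\Lambda$-Lipschitz and $P(0)\le\Lambda$.

**Definition 2 (Cournot outcome).** Let $a\in(0,1/n)$ be the unique solution of $P(na)+aP'(na)=b'(a)$, and let $c:=b'(a)$. In the *Cournot outcome*, every firm builds $a$ and names $P(na)$ with probability one.

Suppose a firm is undercut by rivals with total capacity $X$. Let $R(X):=\max_q qP(q+X)$, and let $r(X)$ be the maximizer, with $r(X)=0$ for $X\ge1$. On $[0,1)$, differentiating the first-order condition and applying the envelope theorem give
$$
-1<r'(X)\le-\tfrac12,\qquad R'(X)=-P(X+r(X)). \tag{1}
$$
With capacity $t$, the firm's best revenue is $C(t;X):=\max_{q\le t}qP(q+X)$. It can secure this amount whatever prices its rivals name. The function $C$ is concave in $t$. Its derivative $C'(t;X)$ equals $P(t+X)+tP'(t+X)$ if $t<r(X)$ and zero otherwise, so it is nonincreasing in $X$.

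## 3 Characterization of equilibrium

The Cournot outcome is known to arise in a perfect equilibrium (Boccard and Wauthy 2000, 2004; De Francesco 2003). Our concern is whether any other outcome does.

**Theorem 1.** *Every perfect equilibrium yields the Cournot outcome if one of the following holds:*

*(a) $c^2\sqrt n\ \ge\ 2\Lambda^3(2\lambda+\gamma)/\lambda^2$;*

*(b) $P(Q)=(1-Q)^+$ and $c\ge1/13$;*

*(c) $P(Q)=(1-Q)^+$ and $n=3$.*

Since $c\ge b'(0)$, condition (a) holds for all large $n$, for any given $P$ and $b$. Parts (b) and (c) cover every linear demand after a change of units.

The proof rests on three lemmas. The first describes revenues in the pricing game. For a profile $k$, write
$$
K:=\sum_i k_i,\qquad K_{-i}:=K-k_i,\qquad M:=\max_i k_i,\qquad X:=K-M,
$$
and define the *floor price*
$$
\rho(k):=\max_i\ \max_{0\le\vartheta\le1}\ (1-\vartheta)P(K-\vartheta k_i). \tag{2}
$$
This function is nonincreasing and $\Lambda$-Lipschitz in each capacity, and $\rho\ge P(K)$. A largest firm attains the maximum, so $M\rho=C(M;X)$. In particular, $\rho=0$ if $X\ge1$.

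If $X<1$ and $M>0$, the maximizing $\vartheta$ for a largest firm is unique and equals
$$
\theta:=1-\frac{\min\{M,r(X)\}}{M}.
$$
We set $\theta=0$ if $M=0$. We call $\theta M$ the *idle capacity*, and write $w:=1-\theta$ and $Q:=K-\theta M$. Thus $\rho=wP(Q)$.

**Lemma 1 (Revenues).** *Let $\pi_i$ be firm $i$'s expected revenue in any equilibrium of the pricing game at $k$.*

*(i) $k_i\rho\le\pi_i\le M\rho$ for all $i$.*

*(ii) If $X\ge1$ or $\theta=0$, then $\pi_i=k_i\rho$ for all $i$. If $\theta=0$, every firm with positive capacity names $P(K)$.*

*(iii) If $X<1$ and $\theta>0$, then $\pi_i\le k_iP(Q)$ for all $i$. For $\rho<p<P(Q)$, the total capacity $N(p)$ of the firms with $\pi_i>pk_i$ satisfies*
$$
N(p)\ \le\ \frac{R(X)}p-D(p)+X\ \le\ \theta M. \tag{3}
$$

We call $\pi_i-k_i\rho$ the *premium* of firm $i$. By (3), a firm whose capacity exceeds the idle capacity earns no premium. The total premium $\Pi$ is zero in case (ii), and in case (iii) it is
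$$
\Pi=\int_\rho^{P(Q)}N(p)\,dp. \tag{4}
$$

The second lemma says that the highest capacity anyone builds must pay for itself at the margin. Equilibrium capacities are bounded, because revenue is. Let $\bar k$ be the highest point in the firms' supports.

**Lemma 2 (Top of the support).** *In any Nash equilibrium, if $\bar k>0$ lies in the support of firm $i$, then*
$$
b'(\bar k)\le \mathbb E\big[C'(\bar k;K_{-i})\big].
$$

We now let each firm, on its own, move its realized capacity part of the way toward $a$. An infinitesimal move would not do: the equilibrium selected in the pricing game need not vary continuously with $k$, so we must allow for the loss of the entire premium. Fix
$$
\varepsilon:=\frac{\lambda}{2\lambda+\gamma}\le\frac12,\qquad k_i':=k_i+\varepsilon(a-k_i).
$$
When all capacity is valued at the floor price, the gains from these $n$ deviations add up to
$$
\Gamma(k):=\sum_i\Big[k_i'\rho(k_i',k_{-i})-b(k_i')-k_i\rho(k)+b(k_i)\Big].
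$$
In a perfect equilibrium, Lemma 1(i) also applies after a deviation. Since no deviation is profitable,
$$
\mathbb E[\Gamma]\le\mathbb E[\Pi]. \tag{5}
$$

The third lemma bounds $\Gamma$ from below at every profile. When $X<1$, obtain $q$ from $k$ by replacing the capacity of one largest firm by $wM$. Let $z_i:=q_i-a$, so that $\sum_i z_i=Q-na$.

**Lemma 3 (Gains from deviating).** *If $X\ge1$, then $\Gamma(k)>0$. If $X<1$, then*
$$
\frac{\Gamma(k)}\varepsilon\ \ge\ \lambda w\Big[\frac12\sum_i z_i^2+\Big(\sum_i z_i\Big)^2\Big]+c\theta(1-na)+c\theta^2M. \tag{6}
$$

The first two terms on the right of (6) are nonnegative, and they both vanish only at $k=(a,\dots,a)$. Together with (5) and Lemma 1(ii), this gives a criterion:
$$
\text{if }\ \Pi\le\varepsilon c\,\theta^2M\ \text{ almost surely on }\{X<1\},\text{ then the outcome is Cournot.} \tag{7}
$$

**Corollary 1.** *In a perfect equilibrium, let $s_i$ and $\ell_i$ be the lowest and highest capacities in firm $i$'s support. If $\sum_i(\ell_i-s_i)\le\min_i s_i$, the outcome is Cournot.*

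The corollary holds for every $n$, $P$ and $b$, and it contains the known result for deterministic capacities. Its hypothesis rules out premiums altogether. Theorem 1 must instead show that they are too small to matter.

*Proof of Theorem 1(a).* If $\theta>0$, then $P(Q)=r(X)|P'(Q)|\le\Lambda M$ and $P(Q)-\rho=\theta P(Q)$. Hence (3) and (4) give $\Pi\le\Lambda\theta^2M^2$. By (7), it suffices to show that $\Lambda\bar k\le\varepsilon c$. Under (a), this follows from
$$
\bar k\le\frac{2\Lambda^2}{\lambda c\sqrt n}. \tag{8}
$$

If $\bar k\le a$, then (8) holds because $a<1/n$ and $\lambda,c\le\Lambda$. Otherwise $b'(\bar k)\ge c$. Let $\bar k$ lie in the support of firm 1. By Lemma 2, the event $\bar k<r(K_{-1})$ has probability at least $c/\Lambda$. On that event,
$$
\rho(k)\ge P(\bar k+K_{-1})\ge C'(\bar k;K_{-1})+\lambda\bar k,
$$
and outside it $C'(\bar k;K_{-1})=0$. Therefore $\mathbb E[\rho]\ge b'(\bar k)+m$, where $m:=\lambda c\bar k/\Lambda$.

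Any firm can build $t:=m/(2\Lambda)\le\bar k$. Since $\rho(t,k_{-i})\ge\rho(k)-\Lambda t$ and $b(t)\le t\,b'(\bar k)$, its equilibrium profit is at least $t(m-\Lambda t)=m^2/(4\Lambda)$. Industry revenue is at most $P(0)\le\Lambda$. Thus $m\le2\Lambda/\sqrt n$, which is (8). ∎

## 4 Closed forms

With linear demand the bounds above are explicit. Let $P(Q)=(1-Q)^+$, so that $\lambda=1$, $\varepsilon=1/2$ and $a=(1-c)/(n+1)$. At a profile with $X<1$ and $\theta>0$, write $r=r(X)$. Then
$$
r=\frac{1-X}{2}=P(Q)=wM,\qquad R(X)=r^2,\qquad \rho=wr,
$$
and (3) becomes
$$
N(p)\le\frac{(r-p)^2}{p}. \tag{9}
$$
If $\bar k>a$, Lemma 2 gives $c\le1-2\bar k$. In every equilibrium, therefore,
$$
M\le\frac{1-c}2\quad\text{almost surely.} \tag{10}
$$

*Proof of Theorem 1(b).* By (4) and (9),
$$
\Pi\le\frac{(r-\rho)^3}{3\rho}=\frac{w\theta^3M^2}3\le\frac{\theta^2M^2}{12}.
$$
If $c\ge1/13$, then (10) gives $M\le6c$. Hence $\Pi\le c\theta^2M/2$, and (7) applies. ∎

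Part (c) cannot rely on the cost of idle capacity, which may be arbitrarily small. It uses the quadratic term in (6) instead. With three firms, a premium requires capacities so unequal that this term exceeds it. The calculation is in the Appendix.

## 5 Idle capacity as a threat

Perfection enters the argument through Lemma 1(i), which guarantees a deviator the floor price on all of its capacity. In a Nash equilibrium, rivals may instead answer a deviation by naming a price of zero. The next theorem shows when this makes a difference. Part (i) is the theorem of Kreps and Scheinkman, included for comparison.

**Theorem 2.** *(i) If $n=2$, every Nash equilibrium yields the Cournot outcome.*

*(ii) For every $n\ge3$ and every $P$ satisfying A1, there is a $c_0>0$ with the following property. If $b(k)=ck$ with $0<c<c_0$, some Nash equilibrium does not yield the Cournot outcome.*

The equilibria in (ii) have three roles:

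1. Firm 1, the *leader*, builds $M$.
2. Each of $J\ge2$ *followers* independently builds $s$ with a small probability $\eta>0$, and $\ell$ otherwise, where $s<\ell<M$.
3. Any remaining firms form a *fringe*. They build fixed positive capacities, each below $M$, with total $F$.

On the equilibrium path, firms play an equilibrium of the pricing game. After any other capacity profile, they all name zero.

**Lemma 4 (Construction).** *Let $0<s_0<\ell<M$, $Y:=F+(J-1)\ell$ and $\psi(t):=tR(Y+t)$. Suppose that*

*(i) $\psi(s_0)=\psi(\ell)>0$;*

*(ii) $r(Y+s_0)<M<r(F+Js_0)$;*

*(iii) $M-r(Y+s_0)<s_0$ and $M-r(Y+\ell)<\ell$;*

*(iv) either there is no fringe, or $M+J\ell\ge1$.*

*If $b(k)=ck$ and $c>0$ is small enough, the profile above is a Nash equilibrium for some $s$ near $s_0$ and some $\eta\in(0,1)$.*

Condition (ii) explains why a third firm is needed. The leader must have idle capacity when just one follower builds $s$, since this is what gives that follower more than it can secure against zero prices. The leader must also use its last unit when all followers build $s$, or it would not build that unit. With a single follower, the two requirements contradict each other.

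## 6 More firms

The equilibria used to prove Theorem 2 are close to the Cournot outcome. Others remain far from it however many firms there are.

**Example 1 (Prices do not converge to cost).** Let $P(Q)=(1-Q)^+$. For $n=3$, take $J=2$ and
$$
s_0=\frac{3-\sqrt5}6\approx0.127,\qquad \ell=\frac13,\qquad M=\frac9{25}.
$$
Then $\psi(t)=t(2/3-t)^2/4$ for $t\le2/3$, so $\psi(s_0)=\psi(\ell)=1/108$. Moreover,
$$
r(2\ell)=1/6,\qquad r(\ell+s_0)\approx0.270,\qquad r(2s_0)\approx0.373.
$$
The conditions of Lemma 4 hold.

For $n>3$, multiply $s_0$, $\ell$ and $M$ by $49/50$, and divide $F=1/50$ equally among the other firms. The fringe lowers the demand intercept to $49/50$, so conditions (i)–(iii) are simply rescaled. Condition (iv) holds because $\frac{49}{50}\big(\frac9{25}+\frac23\big)>1$.

By Lemma 1(i), no firm names less than the floor price on the equilibrium path. That price is at least $\frac{49}{50}\cdot\frac{1/36}{9/25}>\frac1{14}$. Thus, for every $n\ge3$ and all sufficiently small $c$, there is a Nash equilibrium in which every price exceeds $1/14$. The Cournot price, in contrast, is below $c+1/(n+1)$. ∎

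Perfection excludes such outcomes in large industries even when Theorem 1 does not apply. If $b(k)=ck$, the last paragraph of the proof of Theorem 1(a) applies to any $t\ge0$. It gives $\mathbb E[\rho]\le c+2\Lambda/\sqrt n$ in every perfect equilibrium, however small $c$ is.

## 7 Related literature and conclusions

The uniqueness of the Cournot outcome among all Nash equilibria is a property of duopoly. With more firms it needs credible pricing, and Theorem 1 gives conditions under which credibility is enough.

The closest paper is Kreps and Scheinkman (1983). The idea of examining the top of the capacity supports in Lemma 2 is theirs, as is the argument for Theorem 2(i). Osborne and Pitchik (1986) study the duopoly under more general demand. Boccard and Wauthy (2000, 2004) and De Francesco (2003) treat oligopoly. The revenue of the largest firm in Lemma 1, and the floor it puts under prices, come from this literature.

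Hirata (2009) and De Francesco and Salvadori (2010) found that the smallest of three firms can earn a premium. De Francesco and Salvadori (2023) give general properties of the pricing game with $n$ firms. We need only the aggregate bound (3), which holds in every equilibrium of that game.

Adding up deviations toward a candidate equilibrium goes back to Rosen (1965). Liu (1996) proved that the linear Cournot game has a unique correlated equilibrium, and Ui (2008) obtained such uniqueness for concave games from Rosen's condition. Those results do not apply here, because first-stage payoffs are not concave and depend on a selection of pricing equilibria.

Other departures from the Cournot outcome change the model, through the rationing rule (Davidson and Deneckere 1986) or through uncertain demand (Reynolds and Wilson 2000). Theorem 2 changes only the number of firms. Moreno and Ubeda (2006) replace the pricing stage by one with reservation prices, and show that all pure-strategy equilibria of their game are Cournot.

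It remains open whether conditions (a)–(c) can be dropped from Theorem 1. By (5) and Lemma 3, any counterexample must give some firm a premium with positive probability. With linear demand, it must also have $n\ge4$ and $c<1/13$.

## Appendix: Proofs

### Proof of Lemma 1

Discard firms with no capacity, and let firm 1 be a largest firm. Define
$$
S_i(p):=\mathbb E\min\Big\{k_i,\ \Big(D(p)-\sum_{j\ne i}k_j\mathbf 1\{p_j<p\}\Big)^+\Big\}.
$$
This function is nonincreasing and left-continuous. Firm $i$'s expected sales are at most $S_i(p)$ at price $p$, and at least $S_i(p)$ at every lower price. Hence $\pi_i\ge pS_i(p)$ for all $p$, with equality at every best reply.

1. *Every firm earns at least $k_i\rho$.* Suppose $\rho>0$. Firm 1 can secure $C(M;X)=M\rho$, so it never names less than $\rho$. Since $D(\rho)\ge Q\ge X$, we have $S_i(\rho)=k_i$ for every $i\ne1$.

2. *If $k_i\le k_j$, then $\pi_i\le\pi_j$. If one revenue is positive, all are.* Let $p$ be the bottom of firm $i$'s support. Taking best replies that approach $p$ gives $\pi_i\le pS_i(p)$. Firm $i$ never names less than $p$, so at $p$ any other firm $j$ faces no more lower-priced capacity than firm $i$ does. Thus $S_j(p)\ge S_i(p)$ if $k_j\ge k_i$, and $S_j(p)>0$ whenever $S_i(p)>0$.

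   If all revenues are zero, step 1 gives $\rho=0$ and the lemma holds. From now on, assume they are all positive. Let $\bar p$ be the highest price in any support.

3. *Some firm $j$ satisfies $\pi_j\le\bar p\,x$, where $x:=\min\{k_j,(D(\bar p)-K_{-j})^+\}$.* If exactly one firm has an atom at $\bar p$, take that firm. If none does, take a firm whose support contains $\bar p$ and use the left-continuity of $S_j$.

   Suppose several firms have atoms at $\bar p$, and let $j$ be one of them. Its expected sales at $\bar p$ equal $S_j(\bar p)>0$, so almost surely it loses no sales through a tie. With positive probability, all firms with atoms name $\bar p$. Residual demand at $\bar p$ is then at its largest, hence positive. Firm $j$ avoids a loss from this tie only if $D(\bar p)\ge K$. So $x=k_j$, and the claim holds.

4. *Parts (i) and (ii).* Put $\vartheta:=1-x/k_j<1$. Since $K_{-j}+x\le D(\bar p)$,
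$$
\rho\le\frac{\pi_j}{k_j}\le(1-\vartheta)\bar p\le(1-\vartheta)P(K-\vartheta k_j)\le(1-\vartheta)P(K-\vartheta M)\le\rho.
$$
   All of these are equalities. Hence $\rho>0$, $X<1$, $\vartheta=\theta$ and $\bar p=P(Q)$. If $\theta=0$, then $\bar p=\rho=P(K)$, and by step 1 every firm names this price and earns $k_i\rho$. If $\theta>0$, the equalities force $k_j=M$. Then $\pi_j=M\rho$, and step 2 completes (i).

5. *Part (iii).* The first claim follows from $\bar p=P(Q)$. Fix $p\in(\rho,P(Q))$. A firm with $\pi_i>pk_i$ almost surely names more than $p$, and firm 1 is not such a firm. Therefore
$$
R(X)=\pi_1\ge p\min\{M,\ D(p)-X+N(p)\}.
$$
   Since $pM>\rho M=R(X)$, the minimum is the second term. This is the first inequality in (3). The second follows from $R(X)/p\le M$ and $D(p)-X\ge r(X)$. ∎

### Proof of Lemma 2

In a Nash equilibrium, prices form an equilibrium of the pricing game at almost every $k$. Indeed, a firm with a profitable price also has a profitable rational price, obtained by undercutting slightly. If the claim failed, one firm and one rational price would give a gain on a set of profiles of positive probability.

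Let $U_i$ be firm $i$'s equilibrium profit. By Lemma 1(i), almost every capacity $t$ that it builds satisfies $U_i\le\mathbb E[M\rho]-b(t)$, where $M\rho$ is evaluated at $(t,k_{-i})$. Let $t\to\bar k$. Since $M\rho$ is continuous and no rival builds more than $\bar k$,
$$
U_i\le\mathbb E[C(\bar k;K_{-i})]-b(\bar k).
$$
The firm can secure $\mathbb E[C(t;K_{-i})]-b(t)$ for every $t$. So $\bar k$ maximizes this function, and its left derivative at $\bar k$ is nonnegative. ∎

### Proof of Lemma 3

The point $k_i'$ lies between $k_i$ and $a$, so convexity gives $b(k_i)-b(k_i')\ge\varepsilon c(k_i-a)$. The cost terms in $\Gamma$ therefore add up to at least $\varepsilon c(K-na)$. If $X\ge1$, this amount is positive and $\rho(k)=0$, so $\Gamma>0$.

Assume $X<1$, and let firm 1 be the largest firm used to define $q$.

1. *For every $i$,*
$$
k_i'\rho(k_i',k_{-i})-k_i\rho(k)\ \ge\ w\big[(q_i-\varepsilon z_i)P(Q-\varepsilon z_i)-q_iP(Q)\big]. \tag{11}
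$$
   If $i\ne1$, or if $\theta=0$, use index 1 and $\vartheta=\theta$ in (2).

   Now let $i=1$ and $\theta>0$. Write $r=r(X)=q_1$ and $f(x):=xP(x+X)$. By (2), the left side of (11) is at least $C(k_1';X)-f(r)$. The right side is $w[f(r-\varepsilon z_1)-f(r)]\le0$. If $k_1'\ge r$, there is nothing more to prove. Otherwise, the identity
$$
k_1'=r-\varepsilon z_1+(1-\varepsilon)\theta M
$$
   shows that $z_1>0$. Since $z_1\le M$ and $\varepsilon\le1/2$, it also shows that $k_1'\ge r-w\varepsilon z_1$. As $f$ is concave on $[0,r]$,
$$
C(k_1';X)\ge f(r-w\varepsilon z_1)\ge\theta f(r)+wf(r-\varepsilon z_1).
$$
   This proves (11).

2. *The cost terms add up to at least*
$$
\varepsilon c\Big[w\sum_i z_i+\theta(1-na)+\theta^2M\Big].
$$
   Indeed, $K-na=w\sum_i z_i+\theta(Q+M-na)$. If $\theta>0$, concavity of $P$ gives $1-Q\le P(Q)/|P'(Q)|=r(X)$. Hence $Q+M\ge1+\theta M$.

3. *Conclusion.* Let $\sigma:=|P'(Q)|\ge\lambda$. Taylor's theorem gives
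$$
P(Q-\varepsilon z_i)\ge P(Q)+\varepsilon\sigma z_i-\tfrac12\gamma\varepsilon^2z_i^2.
$$
   This remains true if $Q-\varepsilon z_i>1$, since the right side is then nonpositive. Using $0\le q_i-\varepsilon z_i\le1$, we obtain
$$
\begin{aligned}
&\frac1\varepsilon\sum_i\big[(q_i-\varepsilon z_i)P(Q-\varepsilon z_i)-q_iP(Q)+\varepsilon cz_i\big]\\
&\qquad\ge\Big(\sigma(1-\varepsilon)-\frac{\gamma\varepsilon}2\Big)\sum_i z_i^2+(Q-na)\big(c-P(Q)-aP'(Q)\big).
\end{aligned}
$$
   The first coefficient is at least $\lambda/2$, by the choice of $\varepsilon$. The function $P+aP'$ equals $c$ at $na$ and has slope at most $-\lambda$, so the last term is at least $\lambda(Q-na)^2$. Multiplying by $w$ and using steps 1 and 2 gives (6). ∎

### Proof of Corollary 1

If $\bar k=0$, there is no premium. Otherwise, let $\bar k$ lie in the support of firm 1. Lemma 2 gives $\bar k<r(\sum_{j\ne1}s_j)$. Almost surely $M\le\bar k$ and $X\le K_{-1}\le\sum_{j\ne1}\ell_j$. Since $r$ is nonincreasing and 1-Lipschitz,
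$$
M-r(X)<\sum_{j\ne1}(\ell_j-s_j)\le\min_i s_i.
$$
By Lemma 1, $\Pi=0$ almost surely, and (7) applies. ∎

### Proof of Theorem 1(c)

Lemma 3 gives $\Gamma>0$ except at $(a,a,a)$. By (5) and (10), it is enough to show that $\Gamma>\Pi$ whenever $\Pi>0$ and $M\le1/2$.

Order such a profile so that $k_1\ge k_2\ge k_3$. We have $0<X<1$ and $0<\theta=1-r/M\le1-2r=X$. By (9),
$$
N(p)\le\frac{(r-\rho)^2}{\rho}=\theta^2M\le\frac{X^2}2<\frac X2\le k_2 .
$$
So only firm 3 earns a premium, and $k_3\le X^2/2$. In particular, $k_2-k_3\ge X(1-X)$.

Let $\tau:=\pi_3/k_3\in(\rho,r]$. Letting $p\uparrow\tau$ in (9) gives $k_3\le(r-\tau)^2/\rho$. Hence
$$
\Pi=k_3(\tau-\rho)\le\frac4{27}\,\frac{(r-\rho)^3}\rho=\frac4{27}w\theta^3M^2\le\frac{wX^3}{27}.
$$

Put $t:=X-1/2$ and $\Delta:=\sum_i z_i=(1+X)/2-3a$. Since $a<1/4$, we have $\Delta\ge t/2$. By (6), $\Gamma\ge wW/4$, where
$$
W:=\sum_i z_i^2+2\Delta^2=\frac{(k_2-k_3)^2}2+\frac23t^2+\frac73\Delta^2 .
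$$
It remains to check that $W>4X^3/27$.

If $X\le1/2$, then $W\ge X^2/8\ge X^3/4$, which suffices. If $X>1/2$, then $0<t<1/2$ and
$$
W\ge\frac12\Big(\frac14-t^2\Big)^2+\frac54t^2\ge\frac1{32}+t^2 .
$$
On the other hand, $t^3\le t^2/2$ and $t/9\le1/100+25t^2/81$, so
$$
\frac{4X^3}{27}\le\frac1{54}+\frac t9+\frac{8t^2}{27}\le\frac1{54}+\frac1{100}+\frac{49}{81}t^2<\frac1{32}+t^2 .
$$
∎

### Proof of Lemma 4

By (1), for $Y+t<1$,
$$
\psi'(t)=P\big(Y+t+r(Y+t)\big)\,\big(r(Y+t)-t\big). \tag{12}
$$
So $\psi$ rises strictly to a single peak and then falls strictly until it reaches zero. By (i), the peak lies between $s_0$ and $\ell$. Thus $\psi'(s_0)>0$ and $\psi(M)<\psi(\ell)$. Choose a compact interval $I\subset(0,\ell)$, with $s_0$ in its interior, on which $\psi'>0$ and the strict inequalities (ii) and (iii) continue to hold.

A firm that builds a prescribed capacity cannot gain by changing its price. A firm that builds any other capacity $t$ faces zero prices, so its expected revenue is at most $\mathbb E[C(t;K_{-i})]\le\mathbb E[R(K_{-i})]$. We check the three roles in turn.

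1. *The leader.* By Lemma 1(i), its revenue on the path is $\mathbb E[C(M;K_{-1})]$. By concavity, $M$ is optimal if
$$
c=\mathbb E[C'(M;K_{-1})]. \tag{13}
$$
   The right side is continuous in $(s,\eta)$ and is a nondecreasing polynomial in $\eta\in[0,1]$. By (ii), it vanishes at $\eta=0$ and is at least $\beta\eta^J$ on $I$, for some $\beta>0$. It is therefore strictly increasing in $\eta$. For small $c$, equation (13) defines $\eta=\eta(c,s)>0$. This function is continuous in $s$, and it tends to zero uniformly on $I$ as $c\to0$.

2. *The followers.* By (iii), every follower's capacity exceeds the idle capacity at every profile on the path. By Lemma 1, a follower who builds $t\in\{s,\ell\}$ has profit $\mathbb E[t\rho(t,k_{-i})]-ct$. This is continuous in $s$. By (ii), it tends to $\psi(t)/M$ uniformly on $I$ as $c\to0$.

   The difference $\psi(s)-\psi(\ell)$ has opposite signs at the two ends of $I$. For every small $c$, the intermediate value theorem therefore gives an $s\in I$ at which followers are indifferent. As $c\to0$, their profit tends to $\psi(\ell)/M$. The bound on their profit from any other capacity tends to $R(Y+M)=\psi(M)/M$, which is strictly smaller.

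3. *The fringe.* On the path, $\rho\ge R(Y+\ell)/M>0$. A fringe firm's profit is thus bounded away from zero as $c\to0$. By (iv), its bound $\mathbb E[R(K_{-i})]$ tends to zero. ∎

### Proof of Theorem 2

*Part (i).* We have $\bar k>0$, because $b'(0)<P(0)$. Let $\bar k$ lie in the support of firm 1, and let $s\le\bar k$ be the lowest capacity in the support of firm 2. By Lemma 2, $\bar k<r(s)$ and
$$
b'(\bar k)\le P(\bar k+s)+\bar kP'(\bar k+s).
$$
If $k_1,k_2\le\bar k$ and $k_2$ is close to $s$, it follows that $P(K)+MP'(K)>0$, so $\theta=0$. By Lemma 1(ii) and continuity, firm 2's equilibrium profit is $\mathbb E[sP(s+k_1)]-b(s)$. It can secure $\mathbb E[tP(t+k_1)]-b(t)$ for every $t$. Taking the right derivative at $s$ gives
$$
b'(s)\ge P(\bar k+s)+sP'(\bar k+s).
$$
Since $b'(s)\le b'(\bar k)$ and $P'<0$, the two displays force $s=\bar k=a$. Exchanging the firms' roles shows that both build $a$, and Lemma 1(ii) gives the price.

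*Part (ii).* We apply Lemma 4 with $J=n-1$ and no fringe. Let $a_0>0$ solve $r((n-1)a_0)=a_0$. For small $\delta>0$, put $\ell:=a_0+\delta$, so that $Y=(n-2)\ell$.

By (12), the peak $t^*$ of $\psi$ solves $r(Y+t^*)=t^*$. Since $n\ge3$, (1) gives $r(Y+a_0-\delta/3)\le a_0-\delta/3$. Hence $t^*\le a_0-\delta/3$. It follows in turn that $t^*\ge r(Y+a_0)\ge a_0-(n-2)\delta$.

The derivative $\psi''(t)$ is continuous in $(t,\delta)$, and at $(a_0,0)$ it equals
$$
P(na_0)\big(r'((n-1)a_0)-1\big)<0.
$$
By Taylor's theorem at $t^*$, there is therefore an $s_0<t^*$ with $\psi(s_0)=\psi(\ell)>0$ and
$$
t^*-s_0=(1+o(1))(\ell-t^*)\qquad\text{as }\delta\to0.
$$
Thus $s_0\to a_0$, and $s_0<a_0-\delta$ for small $\delta$. By (1),
$$
r((n-1)s_0)\ge a_0+\frac{n-1}2(a_0-s_0)>\ell .
$$
Also $r((n-1)s_0)>r(Y+s_0)$, again because $n\ge3$. Choose $M$ with
$$
\max\{\ell,\ r(Y+s_0)\}<M<r((n-1)s_0).
$$
Conditions (i), (ii) and (iv) of Lemma 4 now hold. As $\delta\to0$, the numbers $s_0$, $\ell$, $M$, $r(Y+s_0)$ and $r(Y+\ell)$ all tend to $a_0>0$. So (iii) holds once $\delta$ is small.

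In the resulting equilibrium the followers randomize their capacities, so the outcome is not Cournot. ∎
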